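\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Exams}[subsection]{Examples}
\newtheorem{Claim}[subsubsection]{Claim}
\newtheorem*{Thm}{Theorem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{center}
{\bf The Nash problem for symplectic quotient singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
The Nash map attaches an essential divisor to each maximal family of arcs through the singular locus of a variety. We prove that it need not be surjective for a symplectic variety, and that the number of divisors which it misses is unbounded in dimension four. Let the dihedral group of order $2m$ act on the sum of $d \geq 2$ copies of its reflection representation. We show that the quotient has one or two maximal families of arcs, according as $m$ is odd or even, and exactly $\lfloor m/2 \rfloor$ essential divisors. For $d = 4$ and $m \geq 5$ this gives counterexamples which are symplectic, {\bf Q}-factorial and terminal.
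\vspace{0.3cm}
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $X$ be a complex algebraic variety. An arc of $X$ is a morphism $\mathrm{Spec}\,\C[[t]] \to X$. The arcs whose closed point is mapped to $\Sing(X)$ form a closed subset of the arc space. Its irreducible components are called the {\em Nash components} of $X$. A prime divisor $E$ over $X$ is {\em essential} if, for every resolution $f: Y \to X$, the center of $E$ on $Y$ is an irreducible component of $f^{-1}(\Sing(X))$. Nash \cite{Nash} constructed an injection
$$\{\text{Nash components of } X\} \longrightarrow \{\text{essential divisors over } X\}$$
and asked whether it is a bijection.

The answer is positive for surfaces by Fern\'andez de Bobadilla and Pe Pereira \cite{F-P}; quotient surface singularities had been treated in \cite{Pe}. Ishii and Koll\'ar \cite{I-K} proved it for toric varieties, hence for quotients of a vector space by a finite abelian group. They also gave counterexamples in dimension $\geq 4$, and de Fernex \cite{dF} and Johnson and Koll\'ar \cite{J-K} gave counterexamples in dimension $3$. These counterexamples are hypersurfaces. Since then the problem has been to decide which natural classes of singularities have a bijective Nash map. The main general result is due to de Fernex and Docampo \cite{dF-D}: every exceptional divisor on a minimal model over $X$ lies in the image. In particular, the Nash map is bijective when $X$ is {\bf Q}-factorial and has a projective crepant resolution, because the exceptional locus is then a union of such divisors. This covers $\C^3/\Gamma$ for every finite $\Gamma \subset SL(3)$, and the symplectic quotient singularities with a projective symplectic resolution.

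The purpose of this article is to answer the question for symplectic varieties in the sense of Beauville \cite{Be}. As far as we know, no counterexample was known in this class, nor among quotients by finite groups. Let $D_m$ be the dihedral group of order $2m$, where $m \geq 3$, and let $\mathfrak{h} = \C^2$ be its reflection representation. For $d \geq 2$ we put
$$X_{m,d} := \mathfrak{h}^{\oplus d}/D_m.$$
This is a symplectic variety when $d$ is even. Each non-trivial conjugacy class of $D_m$ determines a divisor over $X_{m,d}$, as recalled in (P.2). Let $E_j$ be the divisor of the rotation by $2\pi j/m$, where $1 \le j \le m/2$. Let $\epsilon$ be the number of conjugacy classes of reflections. Thus $\epsilon = 1$ for odd $m$ and $\epsilon = 2$ for even $m$.

\begin{Thm}
(1) $X_{m,d}$ has exactly $\epsilon$ Nash components.

(2) $X_{m,d}$ has exactly $\lfloor m/2 \rfloor$ essential divisors. They are the $\epsilon$ divisors of the reflections and the divisors $E_j$ with $\epsilon < j \le m/2$.

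In particular, the Nash map of $X_{m,d}$ is bijective if and only if $m \le 4$.
\end{Thm}

The smallest counterexample in this series is $\C^4/D_5$. By the results quoted above, four is the least possible dimension of a symplectic counterexample, and also of a Gorenstein quotient counterexample. The failure is inherited by every finite linear group which has one of these groups with $m \geq 5$ as a parabolic subgroup (Corollary \ref{parabolic}).

Let us explain the idea of the proof. By Denef and Loeser \cite{D-L}, an arc of $V/\Gamma$ has a monodromy $g \in \Gamma$. Suppose that $g = g_1g_2$ and that the ages add up. We show in \S 1 that the branch point of such an arc can be split in two, so that the arc is a limit of arcs with monodromy $g_1$. The same numerical condition, and the same coverings of $\mathbf{P}^1$, appear in the orbifold cup product of Chen and Ruan \cite{C-R}. Since a rotation is a product of two reflections, this proves (1).

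For (2) we must show that most of the $E_j$ cannot be contracted on any smooth model $Y$. As in \cite{dF} and \cite{J-K}, the first step is a comparison of discrepancies. It shows that a contracted $E_j$ would be the exceptional divisor of the blow-up of a subvariety $Z \subset Y$. We then study the $\Gamma$-covering of $Y$ near a general point of $Z$. Its restriction to a disc gives a factorization of $g$, and the factors generate a subgroup normalized by the centralizer of $g$ (\S 2). For the dihedral group this forces $\gcd(j,m) \le 2$. Its restriction to a surface forces $j$ to divide $m$ (\S 3). The remaining values of $j$ are treated by explicit models.
\vspace{0.2cm}

\setcounter{section}{-1}
\section{Preliminaries}

We work over $\C$ and write $\ee(a) := \exp(2\pi\sqrt{-1}\,a)$.
\vspace{0.2cm}

(P.1) {\bf The Nash map and discrepancies}

A {\em resolution} of $X$ is a proper birational morphism $f: Y \to X$ from a smooth variety which is an isomorphism over $X_{reg}$. Let $X_\infty$ be the arc space, and let $X^{sing}_\infty$ be the closed set of arcs centered in $\Sing(X)$. Since $\C$ is uncountable, the $\C$-points are dense in every closed subset of $X_\infty$. For an irreducible component $C$ of $f^{-1}(\Sing(X))$, let $N(C) \subset X_\infty$ be the closure of the image of the irreducible set of arcs of $Y$ centered on $C$. Every Nash component equals $N(C)$ for a unique $C$, and this $C$ is the center of an essential divisor which does not depend on $f$. This defines the Nash map, and it is injective (\cite{Nash}; \cite{I-K}, \S 2).

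Assume that $X$ is normal and {\bf Q}-Gorenstein. All divisors over $X$ are understood to have a center on $X$. We denote by $A_X(E) = A_X(\ord_E)$ the log discrepancy of $E$, and we put $A_X(\lambda\,\ord_E) := \lambda A_X(E)$ for $\lambda > 0$. For a subvariety $Z$ of a smooth variety, $\ord_Z$ denotes the order of vanishing at the generic point of $Z$.

\begin{Lem}\label{blowup}
Let $X$ have canonical singularities. Let $E$ be a divisor over $X$ such that $A_X(E) \le A_X(F)$ for every divisor $F$ with the same center on $X$. Let $f: Y \to X$ be a birational morphism from a smooth variety on which $E$ has a center $Z$. Then $\ord_E = \ord_Z$.
\end{Lem}

{\em Proof}. We may assume that $Z$ is smooth of codimension $c \geq 2$. Let $Y' \to Y$ be the blow-up of $Z$, with exceptional divisor $F$, and put $v = \ord_E$. We have
$$A_X(E) = A_{Y'}(E) + (c-1)v(F) + v(K_{Y/X}), \qquad A_X(F) = c + \ord_Z(K_{Y/X}).$$
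Here $v(F) \geq 1$. Moreover $v(K_{Y/X}) \geq \ord_Z(K_{Y/X})$, because $K_{Y/X}$ is effective. The assumption therefore gives $A_{Y'}(E) \le 1$. As $Y'$ is smooth, the center of $E$ on $Y'$ is a divisor, and it must be $F$. $\square$
\vspace{0.2cm}

(P.2) {\bf Divisors over a quotient singularity}

Let $\Gamma \subset GL(V)$ be a finite group such that no element $g \ne 1$ fixes a hyperplane pointwise. Let $\pi: V \to X := V/\Gamma$ be the quotient map. Then $\pi$ is \'etale in codimension one, and $\Sing(X)$ is the union of the sets $\pi(V^g)$ with $g \ne 1$. If $\nu$ is a divisorial valuation of $\C(V)$ with a center on $V$, then
\begin{equation}\label{crepant}
A_X(\nu\vert_{\C(X)}) = A_V(\nu) \geq \sum_i \nu(x_i)
\end{equation}
for any linear coordinates $x_i$ on $V$. The equality is the ramification formula (cf. \cite{K-M}, proof of Proposition 5.20). The inequality says that the coordinate hyperplanes form a log canonical divisor.

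The following construction is due to Ito and Reid \cite{I-R}. For $g \in \Gamma$, choose coordinates with $x_i \circ g = \ee(a_i)x_i$ and $0 \le a_i < 1$. Put $\age(g) := \sum a_i$. For $g \ne 1$, let $\tilde v_g$ be the monomial valuation of $\C(V)$ with $\tilde v_g(x_i) = a_i$, and let $v_g$ be its restriction to $\C(X)$. Then $v_g$ has integral values, it depends only on the conjugacy class of $g$, and $A_X(v_g) = \age(g)$. The centralizer of $g$ preserves $\tilde v_g$.

Conversely, let $F$ be a divisor over $X$ and extend $\ord_F$ to a {\bf Q}-valued valuation $\nu$ of $\C(V)$. There is a unique $h \in \Gamma$ such that
\begin{equation}\label{inertia}
\nu\bigl(\varphi \circ h - \ee(\nu(\varphi))\varphi\bigr) > \nu(\varphi) \quad \text{for all } \varphi \in \C(V)^*.
\end{equation}
It generates the inertia group of $\nu$. Its conjugacy class is the monodromy of the $\Gamma$-covering along a small positive loop around $F$. We call $h$ the {\em monodromy} of $F$. Applying (\ref{inertia}) to coordinates with $x_i \circ h = \ee(a_i)x_i$, we get $\nu(x_i) \in a_i + \Z_{\geq 0}$. Hence, if $h \ne 1$,
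\begin{equation}\label{lower}
\ord_F(P) \geq v_h(P) \quad \text{for all } P \in \C[X], \qquad A_X(F) \geq \age(h).
\end{equation}
When $v_g$ has value group $\Z$, we write $v_g = \ord_{E_g}$. The monodromy of $E_g$ is $g$, since the pair $(\tilde v_g, g)$ satisfies (\ref{inertia}).
\vspace{0.2cm}

(P.3) {\bf Arcs of a quotient singularity}

We follow \cite{D-L}. An arc of $X$ lifts to a point $\gamma$ of $V$ with coordinates in $\C[[t^{1/N}]]$ for some $N$. The substitution $t^{1/N} \mapsto \ee(1/N)t^{1/N}$ changes $\gamma$ into another lift, which equals $g\gamma$ for some $g \in \Gamma$. We then say that the arc is {\em of type} $g$. If $e_1, \ldots, e_n$ is a basis of $V$ with $ge_i = \ee(a_i)e_i$ and $0 \le a_i < 1$, the arcs of type $g$ are the images of
$$\gamma = \sum_i \varphi_i(t)\,t^{a_i}e_i, \qquad \varphi_i \in \C[[t]].$$
Let $N_g \subset X_\infty$ be their closure. It is irreducible and depends only on the conjugacy class of $g$. If $g \ne 1$, then $N_g \subset X^{sing}_\infty$, and the least order of a function $P \in \C[X]$ along the arcs in $N_g$ is $v_g(P)$.

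\section{Families of arcs}

We keep the notation of (P.2) and (P.3).

\begin{Prop}\label{split}
Assume that $g = g_1g_2$ and $\age(g) = \age(g_1) + \age(g_2)$. Then $N_g \subset N_{g_1}$.
\end{Prop}

{\em Proof}. Put $N = \vert \Gamma \vert$. By the Riemann existence theorem there is a normal, possibly disconnected, $\Gamma$-covering $C$ of the $z$-line which is \'etale outside $\{0,1\}$ and has monodromy $g_1$ around $0$, $g_2$ around $1$, and $g$ along a large positive circle. Let $M$ be the module of $\Gamma$-equivariant regular maps $C \to V$. It is a free $\C[z]$-module of rank $n = \dim V$. We regard its elements as multivalued $V$-valued functions of $z$.

A nonzero $f \in M$ has an expansion at infinity
$$f = z^{b}e + (\text{lower powers of } z), \qquad e \ne 0, \quad ge = \ee(b)e.$$
We call $b \in \frac{1}{N}\Z$ the degree and $e$ the leading vector of $f$. Since $f$ has no pole on $C$, we have $b \geq 0$. Choose a basis $f_1, \ldots, f_n$ of $M$ for which the sum of the degrees $b_i$ is minimal. Then the leading vectors $e_i$ are linearly independent. Indeed, otherwise there is a relation $\sum c_ie_i = 0$ among vectors in one eigenspace of $g$. The degrees which occur in it are congruent modulo $\Z$. If $b_l$ is the largest of them, we can replace $f_l$ by $\sum c_iz^{b_l - b_i}f_i$ and decrease the sum.

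It follows that $\det(f_1, \ldots, f_n)$ has degree $\sum b_i$. On the other hand, the $f_i$ form a basis of the completion of $M$ at each point of the line. Hence the determinant vanishes only at $0$ and $1$, with orders $\age(g_1)$ and $\age(g_2)$. We obtain $\sum b_i = \age(g)$. But $\age(g)$ is the sum of the fractional parts $a_i$ of the $b_i$. Therefore $b_i = a_i$ for all $i$.

For $P \in \C[V]^\Gamma$, write
$$P\Bigl(\sum_i y_if_i(z)\Bigr) = \sum_I y^IP_I(z),$$
where $I$ runs over multi-indices. Each $P_I$ is a polynomial in $z$ of degree at most $a \cdot I$. Its coefficient of $z^{a \cdot I}$ is the coefficient of $y^I$ in $P(\sum y_ie_i)$; both are zero if $a \cdot I \notin \Z$. Now take an arc of type $g$, given by $\gamma = \sum \varphi_i(t)t^{a_i}e_i$. The formula
$$P \longmapsto \sum_I \varphi(t)^I\,\tau^{a \cdot I}P_I(t/\tau)$$
defines a ring homomorphism $\C[X] \to \C[\tau^{1/N}][[t]]$, that is, a family of arcs over the affine line with coordinate $\tau^{1/N}$. Its member at $\tau = 0$ is the given arc. For $\tau \ne 0$ its member is the image of $\sum \varphi_i(t)\tau^{a_i}f_i(t/\tau)$, which is of type $g_1$. $\square$

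\begin{Cor}\label{notNash}
In Proposition \ref{split}, assume that $g_1 \ne 1$, $g_2 \ne 1$ and $v_g = \ord_{E_g}$. Then $E_g$ is not in the image of the Nash map.
\end{Cor}

{\em Proof}. Take a resolution on which $E_g$ is a divisor. An arc which is transverse to $E_g$ at a general point is of type $g$. Hence $N(E_g) \subset N_g \subset N_{g_1} \subset X_\infty^{sing}$. If $N(E_g)$ were a Nash component, we would have $N_g = N_{g_1}$ and so $v_g = v_{g_1}$. This is impossible, because $A_X(v_g) - A_X(v_{g_1}) = \age(g_2) > 0$. $\square$

\begin{Prop}\label{Coxeter}
Let $W$ be a finite Coxeter group with complexified reflection representation $\mathfrak{h}$. Put $V = \mathfrak{h}^{\oplus d}$ with $d \geq 2$, and $X = V/W$. Then $s \mapsto N_s$ is a bijection from the conjugacy classes of reflections of $W$ to the Nash components of $X$.
\end{Prop}

{\em Proof}. We use the fact that the pointwise stabilizer of a subset of $\mathfrak{h}_{\mathbf R}$ is generated by reflections (\cite{Hu}, Theorem 1.12). Put $\ell(g) = \mathrm{codim}\,\mathfrak{h}^g$. Since $\mathfrak{h}$ is defined over $\mathbf{R}$, we have $\age(g) = d\,\ell(g)/2$.

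Let $g \ne 1$. We recall Carter's argument \cite{Ca}. Choose a reflection $s$ which fixes $\mathfrak{h}^g$ pointwise. Its root is orthogonal to $\mathfrak{h}^g$, so it equals $gx - x$ for some $x \in \mathfrak{h}_{\mathbf R}$. As $gx$ and $x$ have the same length, $sgx = x$. Hence $\ell(sg) = \ell(g) - 1$. Proposition \ref{split}, applied to $g = s \cdot sg$, gives $N_g \subset N_s$.

Next take an arc of type $1$ centered in $\Sing(X)$. The center of its lift is fixed by a reflection $s$. So the lift is $\gamma_+ + t\gamma_-$, where $\gamma_\pm \in V[[t]]$ and $s\gamma_\pm = \pm\gamma_\pm$. For $P \in \C[X]$, the polynomial $P(\gamma_+ + y\gamma_-)$ is even in $y$. Substituting $y^2 = t(t - \tau)$, we get a family of arcs which is the given arc for $\tau = 0$ and is of type $s$ for $\tau \ne 0$.

Therefore $X^{sing}_\infty$ is the union of the irreducible sets $N_s$. The centers of the arcs in $N_s$ fill up $\pi(V^s)$. For non-conjugate reflections these are distinct subvarieties of the same dimension. So there is no inclusion between the corresponding sets $N_s$. $\square$

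\section{Monodromy around a contracted divisor}

Let $X = V/\Gamma$ be as in (P.2), and let $f: Y \to X$ be a birational morphism from a smooth variety. Let $\hat Y \to Y$ be the normalization of $Y$ in $\C(V)$. It is a Galois covering with group $\Gamma$, and $f$ lifts to an equivariant morphism $\hat Y \to V$. By the purity of the branch locus, the covering is \'etale outside the reduced divisor $D \subset Y$ whose components are the prime divisors with non-trivial monodromy.

\begin{Prop}\label{factor}
Assume that $v_g = \ord_Z$ for a subvariety $Z \subset Y$ of codimension $\geq 2$. Put $n = \mult_Z(D)$. Then $n \geq 2$, and there are elements $h_1, \ldots, h_n \in \Gamma$ with the following properties.

(1) Each component $F$ of $D$ contributes $\mult_Z(F)$ of the $h_i$, and these are conjugate to the monodromy of $F$. The product $h_1 \cdots h_n$ is conjugate to $g$.

(2) $\sum_i v_{h_i}(P) \le v_g(P)$ for all $P \in \C[X]$.

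(3) The subgroup $\langle h_1, \ldots, h_n \rangle$ is normalized by the centralizer of $g$.
\end{Prop}

{\em Proof}. Let $\hat Z \subset \hat Y$ be the center of $\tilde v_g$, and let $I \subset \Gamma$ be its pointwise stabilizer. The centralizer of $g$ preserves $\hat Z$, so it normalizes $I$. Take a general point $\hat p \in \hat Z$, with image $p \in Z$. The stabilizer of $\hat p$ is $I$, and $\mult_p(F) = \mult_Z(F)$ for each component $F$ of $D$.

Choose a small analytic coordinate neighborhood $\Delta \times B$ of $p = (0,0)$, where $\Delta$ is a disc with coordinate $t$ and $B$ is a ball, such that $\Delta \times \{0\}$ has a general tangent direction at $p$. After blowing up $Z$, this disc meets the exceptional divisor transversally at a general point. Therefore the monodromy along a circle in it is conjugate to $g$.

We may assume that $D \cap (\Delta \times B)$ is defined by a reduced Weierstrass polynomial of degree $n$ in $t$, and that its roots stay in a smaller disc. Let $B^0 \subset B$ be the complement of its discriminant. Then $(\Delta \times B^0) - D \to B^0$ is a topological fibre bundle. It has a section $t = t_0$, with $t_0$ near the boundary of $\Delta$. So its fundamental group is generated by the loops in a fibre and the loops in the section. This group surjects onto $\pi_1((\Delta \times B) - D)$. The loops in the section become trivial there, because $\{t_0\} \times B$ does not meet $D$. Hence $\pi_1((\Delta \times B) - D)$ is generated by $n$ loops around the points of $D$ in one fibre, whose product is a large circle in that fibre.

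The connected component of the inverse image of $\Delta \times B$ which contains $\hat p$ has stabilizer $I$. It is normal, so it remains connected when we remove the inverse image of $D$. Take a base point in it, and let $h_1, \ldots, h_n$ be the monodromies of the $n$ loops. They generate $I$. This proves (1) and (3).

For $P \in \C[X]$ we have, by (\ref{lower}),
$$v_g(P) = \ord_Z(P) \geq \sum_{F \subset D} \mult_Z(F)\,\ord_F(P) \geq \sum_i v_{h_i}(P).$$
This is (2). Since $g \ne 1$, we have $n \geq 1$. If $n = 1$, then $v_{h_1} = v_g$, and the displayed inequalities give $\ord_Z = \ord_F$ for a divisor $F \subset Y$. This contradicts $\mathrm{codim}\,Z \geq 2$. $\square$

\section{$\Gamma = D_m$}

Fix $m \geq 3$ and $d \geq 2$, and put $\zeta = \ee(1/m)$. For use in \S 4 we allow a trivial summand $V_0$. Let
$$V = V_0 \oplus \mathfrak{h}^{\oplus d} = \{(x, u, w) \mid x \in V_0, \ u, w \in \C^d\}, \qquad X = V/D_m.$$
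The group $D_m$ is generated by
$$r(x,u,w) = (x, \zeta u, \zeta^{-1}w), \qquad s(x,u,w) = (x,w,u).$$
We call the elements $r^j$ rotations and the other elements reflections. A reflection has age $d/2$ and a non-trivial rotation has age $d$. For $1 \le j \le m/2$ we write $v_j = v_{r^j}$ and $\tilde v_j = \tilde v_{r^j}$. Thus $\tilde v_j$ gives the weights $0$, $j/m$ and $1 - j/m$ to the coordinates of $x$, $u$ and $w$. Since $v_j(u_1w_1) = 1$, we have $v_j = \ord_{E_j}$ for a divisor $E_j$ with center $\pi(V_0)$.

Put $\delta = u_1w_2 - u_2w_1$. Rotations fix $\delta$ and reflections change its sign. So $\delta^2 \in \C[X]$, and
\begin{equation}\label{delta}
v_h(\delta^2) = \begin{cases} 1 & \text{if $h$ is a reflection,} \\ 2 & \text{if $h$ is a non-trivial rotation.} \end{cases}
\end{equation}
In particular, each reflection $h$ defines a divisor $E_h$.

\begin{Lem}\label{mld}
$X$ has canonical singularities. Every divisor $F$ with center $\pi(V_0)$ satisfies $A_X(F) \geq d = A_X(E_j)$.
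\end{Lem}

{\em Proof}. Let $F$ be a divisor over $X$, and take $\nu$ and $h$ as in (P.2). If $h = 1$, then $\nu$ has integral values and $A_X(F) = A_V(\nu) \geq 1$. Otherwise $A_X(F) \geq d/2 \geq 1$ by (\ref{lower}). Assume now that the center of $F$ is $\pi(V_0)$. Then $\nu$ is positive on all linear forms on $\mathfrak{h}^{\oplus d}$. On each copy of $\mathfrak{h}$, take two coordinates which diagonalize $h$. If $h$ is a rotation, the sum of their values is a positive integer. If $h$ is a reflection, it is at least $3/2$. So $A_X(F) \geq d$ by (\ref{crepant}). $\square$
\vspace{0.2cm}

The following proposition is the main step.

\begin{Prop}\label{key}
Assume that $\epsilon < j \le m/2$. Let $f: Y \to X$ be a birational morphism from a smooth variety on which $E_j$ has a center $Z$. Then $Z$ is a divisor.
\end{Prop}

{\em Proof}. Put $g = r^j$ and suppose that $\mathrm{codim}\,Z \geq 2$. By Lemmas \ref{blowup} and \ref{mld} we have $v_j = \ord_Z$. We use the notation of Proposition \ref{factor} and of its proof.

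\begin{Claim}\label{claim1}
We have $n = 2$, the elements $h_1$ and $h_2$ are reflections, and $\gcd(j,m) \le 2$.
\end{Claim}

{\em Proof}. We know that $n \geq 2$ and $\sum_i v_{h_i}(\delta^2) \le 2$. So the first two assertions follow from (\ref{delta}). The product $h_1h_2$ is conjugate to $g$, hence equal to $g^{\pm 1}$. The rotations in $I = \langle h_1, h_2 \rangle$ therefore form the group $\langle g \rangle$. Since $r$ commutes with $g$, it normalizes $I$. Thus $I$ contains $rh_1r^{-1}h_1^{-1} = r^2$. So $r^2 \in \langle r^j \rangle$, which means that $\gcd(j,m)$ divides $2$. $\square$

\begin{Claim}\label{claim2}
$j$ divides $m$.
\end{Claim}

{\em Proof}. Let $t_1, t_2$ be part of a regular system of parameters of $\mathcal{O}_{Y,Z}$. As $f$ is birational, we can write $t_1 = P_1/P_0$ and $t_2 = P_2/P_0$ with $P_0, P_1, P_2 \in \C[X]$. Then $v_j(P_1) = v_j(P_2) = v_j(P_0) + 1$. Choose the general point $p$ and the disc $\Delta$ after these functions. Let $S \subset \Delta \times B$ be the product of $\Delta$ with a general line through $0 \in B$. This line is not contained in the discriminant. Hence the smooth surface germ $(S,p)$ has the following properties.

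(a) $t_1$ and $t_2$ are local coordinates on $S$.

(b) $P_0\vert_S$ has order $v_j(P_0)$ at $p$.

(c) $D\vert_S$ is a reduced curve of multiplicity $2$. The monodromy around each of its branches is a reflection.

(d) The monodromy along a small circle in a general disc of $S$ through $p$ is conjugate to $g$.

By (c), there are analytic coordinates $y, z$ on $S$ in which $D\vert_S$ is the curve $y^2 = 4z^k$, for some $k \geq 2$. Consider the map
$$\kappa: (\C^2, 0) \to (S,p), \qquad z = \alpha\beta, \quad y = \alpha^k + \beta^k.$$
The inverse image of $D\vert_S$ is the union of the lines $\alpha^k = \beta^k$, and $\kappa$ has ramification index $2$ along them. By (c), the pull-back of $\hat Y \to Y$ has trivial monodromy around these lines. So it extends to an \'etale covering of a punctured ball, and this covering is trivial. Therefore $\kappa$ lifts to a holomorphic map to $\hat Y$. Composing it with $\hat Y \to V$, we get a lift
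$$\phi: (\C^2,0) \to V$$
of $f \circ \kappa$. The automorphism $\theta(\alpha,\beta) = (\ee(1/k)\alpha, \ee(-1/k)\beta)$ satisfies $\kappa \circ \theta = \kappa$. It changes the lift to $\hat Y$ by a unique element $h \in D_m$. Thus $\phi \circ \theta = h\phi$ and $h^k = 1$.

For a general $\lambda \in \C$, consider the disc $L_\lambda \subset S$ given by $y = t$, $z = \lambda t$. It lifts to $\C^2$ with $\alpha$ a unit multiple of $t^{1/k}$ and $\beta = \lambda t/\alpha$. Going once around $t = 0$ applies $\theta$ to this lift. By (d), $h$ is conjugate to $g$. After replacing $\phi$ by $s\phi$ if necessary, we have $h = g$. In particular
$$j/m = i/k \quad \text{for an integer } i \text{ with } 1 \le i \le k/2.$$
We must show that $i = 1$.

Suppose that $i \geq 2$, so that $k \geq 4$. Along $L_\lambda$, the function $\alpha^k$ is a root of $T^2 - tT + \lambda^kt^k$. Hence
$$\alpha = t^{1/k}(1 + O(t)), \qquad \beta = \lambda t^{(k-1)/k}(1 + O(t)).$$
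A monomial $\alpha^a\beta^b$ which occurs in $x \circ \phi$, $u \circ \phi$ or $w \circ \phi$ satisfies $a - b \equiv 0$, $i$ or $k - i \pmod k$, respectively. If $b \geq 1$, its order in $t$ is at least $(k-1)/k$. This is strictly larger than both $i/k$ and $(k-i)/k$. So, along $L_\lambda$,
$$x = x^0 + O(t), \quad u = t^{j/m}(u^0 + O(t)), \quad w = t^{1 - j/m}(w^0 + O(t)),$$
where $x^0$, $u^0$ and $w^0$ are the coefficients of $1$, $\alpha^i$ and $\alpha^{k-i}$. They do not depend on $\lambda$.

For any $P \in \C[X]$, the coefficient of $t^{v_j(P)}$ in $P\vert_{L_\lambda}$ is the value at $(x^0,u^0,w^0)$ of the lowest weighted homogeneous part of $P$. So it does not depend on $\lambda$ either. For $P_0$ this coefficient is nonzero by (b). It follows that the coefficients of $t$ in $t_1\vert_{L_\lambda}$ and $t_2\vert_{L_\lambda}$ are independent of $\lambda$. This contradicts (a), because the discs $L_\lambda$ have distinct tangent directions. $\square$
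\vspace{0.2cm}

The two claims show that $j = 1$, or that $j = 2$ and $m$ is even. In other words $j \le \epsilon$, contrary to the assumption. $\square$
\vspace{0.2cm}

In the rest of this section $V_0 = 0$, so that $X = X_{m,d}$. We first bound the set of essential divisors from above.

\begin{Prop}\label{resolution}
There is a resolution $f: Y \to X$ such that the irreducible components of $f^{-1}(\Sing(X))$ are the divisors $E_j$ with $1 \le j \le m/2$ and the $\epsilon$ divisors $E_h$ of the reflections.
\end{Prop}

{\em Proof}. Let $e_1, \ldots, e_d, e'_1, \ldots, e'_d$ be the basis of $\Z^{2d}$ which corresponds to the coordinates $u$ and $w$. For $1 \le i \le m-1$ put
$$n_i = \frac{i}{m}\sum_a e_a + \frac{m-i}{m}\sum_a e'_a.$$
Then $V/\langle r \rangle$ is the toric variety of the positive orthant for the lattice $\Z^{2d} + \Z n_1$. Perform the star subdivisions at $n_1, n_2, \ldots, n_{m-1}$, in this order. Note that $n_{i+1}$ lies in the relative interior of the cone $\langle e_1, \ldots, e_d, n_i \rangle$. Hence the maximal cones of the resulting fan are
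$$\langle e_{a'} \ (a' \ne a), \ e'_1, \ldots, e'_d, \ n_1 \rangle, \qquad \langle e_1, \ldots, e_d, \ e'_{b'} \ (b' \ne b), \ n_{m-1} \rangle,$$
$$\langle e_{a'} \ (a' \ne a), \ e'_{b'} \ (b' \ne b), \ n_i, \ n_{i+1} \rangle \qquad (1 \le i \le m-2),$$
where $1 \le a, b \le d$. Each has determinant $\pm 1/m$. So we obtain a toric resolution $T \to V/\langle r \rangle$, whose exceptional divisors correspond to the $n_i$. The fan is symmetric under $e_a \leftrightarrow e'_a$, $n_i \leftrightarrow n_{m-i}$. Hence $s$ acts on $T$.

We claim that every component of the fixed locus $T^s$ meets the open torus. This is clear outside the exceptional locus, where $T^s$ is the image of the spaces $V^h - \{0\}$ for the reflections $h$. A fixed point in the exceptional locus lies in the orbit of an $s$-stable cone which contains some $n_i$. Such a cone satisfies $\vert 2i - m \vert \le 1$ and omits both $e_a$ and $e'_a$ for some $a$. If $m = 2l+1$, the point lies in the affine space with coordinates
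$$u_{a'}/u_a, \quad w_{a'}/w_a \quad (a' \ne a), \qquad u_a^{l+1}/w_a^{l}, \quad w_a^{l+1}/u_a^{l}.$$
The involution $s$ exchanges these coordinates in pairs. If $m = 2l$, the point lies in the chart $\C^{2d-1} \times \C^*$ with coordinates
$$u_{a'}/u_a, \quad w_{a'}/w_a \quad (a' \ne a), \qquad u_aw_a, \qquad (u_a/w_a)^{l}.$$
Here $s$ exchanges the first two groups, fixes $u_aw_a$ and inverts the last coordinate. The claim is evident in both charts.

Thus the components of the smooth variety $T^s$ are the proper transforms of the images of the spaces $V^h$. Blow up $T^s$. The fixed locus of $s$ becomes the exceptional divisor, so the quotient $Y$ of the blow-up by $s$ is smooth. The map $Y \to X$ has the required properties. $\square$

\begin{Prop}\label{inessential}
If $1 \le j \le \epsilon$, then $E_j$ is not essential.
\end{Prop}

{\em Proof}. Put $k = m/j$, which is an integer $\geq 2$. Let $V'$ be the affine space with coordinates $\alpha$, $\beta$, $\xi_a$, $\eta_a$ $(2 \le a \le d)$. Define $V' \to V$ by
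$$u_1 = \alpha, \quad w_1 = \beta, \quad u_a = \xi_a\alpha + \eta_a\beta^{k-1}, \quad w_a = \xi_a\beta + \eta_a\alpha^{k-1}.$$
This is an isomorphism over the open set $u_1^k \ne w_1^k$, with inverse
\begin{equation}\label{inverse}
\xi_a = \frac{u_1^{k-1}u_a - w_1^{k-1}w_a}{u_1^k - w_1^k}, \qquad \eta_a = \frac{u_1w_a - w_1u_a}{u_1^k - w_1^k}.
\end{equation}
Since $\zeta^{2k} = 1$, the map is equivariant for the action
$$r(\alpha,\beta,\xi,\eta) = (\zeta\alpha, \zeta^{-1}\beta, \xi, \zeta^k\eta), \qquad s(\alpha,\beta,\xi,\eta) = (\beta,\alpha,\xi,\eta).$$
The quotient of $V'$ by $\langle r^j, s \rangle$ is the affine space with coordinates $z = \alpha\beta$, $y = \alpha^k + \beta^k$, $\xi$, $\eta$. If $j = 2$, the remaining group of order two acts on it by changing the signs of $y$ and $\eta$. In both cases, therefore, $Y^0 := \{\eta \ne 0\}/D_m$ is smooth.

Let $F \subset Y^0$ be the divisor $y^2 = 4z^k$. A point of $V'$ with $\alpha^k = \beta^k$ is fixed by a reflection, so $F$ is mapped into $\Sing(X)$. The map $Y^0 - F \to X$ is an open immersion, hence its image lies in $X_{reg}$. Glue $Y^0$ and $X_{reg}$ along $Y^0 - F$. The result is a smooth variety, separated over $X$. By the theorems of Nagata and Hironaka it is an open subset of a resolution $f: Y \to X$.

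The valuation $\tilde v_j$ has value $1$ on the numerators and denominators in (\ref{inverse}), and it is positive on $\alpha$ and $\beta$. So $E_j$ has a center on $Y^0$, and this center is contained in $\{y = z = 0\}$. It has codimension $\geq 2$ and lies in the divisor $F$. Hence it is not a component of $f^{-1}(\Sing(X))$. $\square$
\vspace{0.2cm}

{\em Proof of the Theorem}. (1) is a special case of Proposition \ref{Coxeter}. Every essential divisor occurs in the list of Proposition \ref{resolution}. By Propositions \ref{key} and \ref{inessential}, $E_j$ is essential exactly when $j > \epsilon$. A non-trivial rotation is a product of two reflections, and the ages add up. So no $E_j$ is in the image of the Nash map, by Corollary \ref{notNash}. The $\epsilon$ Nash components are therefore mapped onto the $\epsilon$ divisors $E_h$, and these are essential. The total number is $\epsilon + (\lfloor m/2 \rfloor - \epsilon) = \lfloor m/2 \rfloor$. $\square$
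\vspace{0.2cm}

{\em Remark}. Some authors allow resolutions which are not isomorphisms over $X_{reg}$. Proposition \ref{key} applies to all smooth birational models, so the Theorem also holds with that convention.

\section{Other finite groups}

Let $\Gamma \subset GL(V)$ be as in (P.2). A subgroup $\Gamma' \subset \Gamma$ is called {\em parabolic} if it is the stabilizer of a point of $V$.

\begin{Cor}\label{parabolic}
Assume that $\Gamma$ has a parabolic subgroup $\Gamma' \cong D_m$ with $m \geq 5$, and that $V \cong V_0 \oplus \mathfrak{h}^{\oplus d}$ as a $\Gamma'$-module, where $V_0$ is trivial and $d \geq 2$. Then the Nash map of $V/\Gamma$ misses at least $\lfloor m/2 \rfloor - \epsilon > 0$ essential divisors.
\end{Cor}

{\em Proof}. The map $V/\Gamma' \to V/\Gamma$ is \'etale on an open set $U$ which contains the generic point of the image of $V_0$. Let $Y \to V/\Gamma$ be a resolution. Then $Y' := Y \times_{V/\Gamma} U$ is a resolution of $U$. If $\epsilon < j \le m/2$, the center of $E_j$ on $Y'$ is a divisor by Proposition \ref{key}. Since $Y' \to Y$ is \'etale, the valuation $v_{r^j}$ of $\C(V/\Gamma)$ is the order along a prime divisor of $Y$. This divisor lies over the singular locus. So it is essential, and it is not in the image of the Nash map by Corollary \ref{notNash}. Different values of $j$ give different divisors, because their monodromies have different eigenvalues. $\square$

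\begin{Exams}\label{examples} \end{Exams}
(1) Take $d = 2$. For $m = 3, 4$ the Nash map of the symplectic fourfold $X_{m,2}$ is bijective. The variety $X_{5,2}$ has one Nash component and two essential divisors. For $m = 6$, the case of the Weyl group of type $G_2$, there are two Nash components and three essential divisors. The missing one is $E_3$, which comes from the ordinary blow-up of the origin in $\C^4$. Crepant partial resolutions of the varieties $X_{m,2}$ were studied by Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers \cite{BBFJLS}, who found new isolated symplectic singularities on them.

(2) For $d \geq 3$, every non-trivial element of $D_m$ has age $> 1$, so $X_{m,d}$ is terminal by the Reid--Tai criterion. It is {\bf Q}-factorial, being a finite quotient of a smooth variety. Thus, for even $d \geq 4$ and $m \geq 5$, we obtain {\bf Q}-factorial terminal symplectic counterexamples. Their singular locus has codimension $d$, which can be arbitrarily large.

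(3) The complex reflection group $G(m,m,n) \subset GL(n)$, $n \geq 2$, has the parabolic subgroup $G(m,m,2) = D_m$. Hence the Nash map of $T^*\C^n/G(m,m,n)$ is not surjective for $m \geq 5$. So the number of missing divisors is unbounded among the symplectic varieties of any fixed even dimension $\geq 4$.

(4) The Coxeter groups $W$ of types $H_3$ and $H_4$ have one class of reflections and a parabolic subgroup $D_5$. Let $X$ be the quotient of two copies of the reflection representation by $W$. Then $X^{sing}_\infty$ is irreducible by Proposition \ref{Coxeter}, while $X$ has at least two essential divisors.
\vspace{0.2cm}

For the Weyl groups of types $D$, $E$ and $F$, Proposition \ref{Coxeter} gives the Nash components, but we have not determined the essential divisors. All our counterexamples have non-isolated singularities, and we do not know whether the Nash map is bijective for every isolated symplectic singularity.

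\end{document}
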